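\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theoreme}{Theorem}[section]
\newtheorem{lemme}[theoreme]{Lemma}
\newtheorem{proposition}[theoreme]{Proposition}
\newtheorem{corollaire}[theoreme]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$\par\medskip}
\let\phi=\varphi

\title{\bf Composition operators with a surjective two-valent symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{For every non-constant analytic self-map $\psi$ of the disk, we construct a $2$-valent map $\phi$, onto the smallest simply connected domain containing the range of $\psi$, such that $\|f\circ\phi\|_p\approx\|f\circ\psi\|_p$ for $f\in H^p$, $0<p<\infty$. The same construction gives surjective $2$-valent symbols whose composition operator is compact on a given Hardy-Orlicz space and is in all the Schatten classes. Surjective $2$-valent symbols also reproduce, up to constants and a shift $o(n)$ of the index, the approximation numbers of any composition operator whose symbol has norm $1$.}

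\section{Introduction}

A compact composition operator on $H^2$ can have a surjective symbol. The first example, which is $4$-valent, is due to B.~MacCluer and J.~Shapiro (\cite{MS}, Example~3.12). P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza (\cite{LLQR}, Theorem~4.1) obtained, for any Orlicz function $\Psi$, a surjective $4$-valent $\phi$ with $C_\phi$ compact on $H^\Psi$ and in every Schatten class $S_p(H^2)$. The last three authors then showed that the approximation numbers can be made $O(\e^{-n\eps_n})$, for any given $\eps_n\to0$ (\cite{LQR1}, Corollary~5.4, and \cite{LQR2}).

In these results the valence is $4$, and the estimates are upper bounds only. We lower the valence to $2$, which is optimal, and we prescribe the size of the operator from both sides.
\smallskip

In Section~\ref{results}, we state the main theorem and derive its consequences. Every composition operator is equivalent, in the sense that $\|C_\phi f\|_p\approx\|C_\psi f\|_p$, to one with a $2$-valent symbol. Moreover, up to constants and a shift $o(n)$ of the index, being surjective and $2$-valent restricts the approximation numbers no more than the condition $\|\phi\|_\infty=1$ does.
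\smallskip

In Section~\ref{weight}, we replace the Nevanlinna counting function by a regular majorant $T$ which defines the same norms. In Section~\ref{funnels}, we study some domains on which $T$ is comparable to a superharmonic function.
\smallskip

In Section~\ref{surface}, we build a simply connected surface, with at most two sheets, whose counting function is comparable to $T$. Its second sheet lies over chains of these domains. We also use barriers with small holes, an idea taken from \cite{LLQR}.

\section{Notation}

We write $\D$ for the unit disk, $\T$ for its boundary and $m$ for the normalized Lebesgue measure of $\T$. A \emph{symbol} is a non-constant analytic map $\phi\colon\D\to\D$. It is $2$-valent if it takes each value at most twice, counting multiplicity. Its pull-back measure is $m_\phi=\phi^*(m)$, its Carleson function is $\rho_\phi$ (see \cite{LLQR}), and $N_\phi(z)=\sum_{\phi(\zeta)=z}\log(1/|\zeta|)$. The approximation numbers of $C_\phi\colon H^2\to H^2$ are denoted by $a_n(C_\phi)$. The \emph{hull} of a bounded domain is the union of the interiors of the Jordan curves which it contains. This is the smallest simply connected domain containing it.
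\smallskip

A probability measure $\mu$ on $\overline\D$ is a \emph{Jensen measure} if
\[
N(z)=\int\log|z-\zeta|\,d\mu(\zeta)-\log|z|\geq0\qquad(z\neq0).
\]
Then $N$ is subharmonic on $\C\setminus\{0\}$, vanishes outside $\overline\D$, and is at most $\log(1/|z|)$ on $\D$. We call $\mu$ \emph{full} if, for each compact $F\subset\D$, there is a constant $C_F$ such that
\begin{equation}\label{full}
\sup_F|f|^p\leq C_F\int|f|^p\,d\mu\qquad\text{for all polynomials $f$ and all $p>0$.}
\end{equation}
Every radial probability measure whose support meets $\T$ is a full Jensen measure. By the maximum principle, so is $m_\psi$ when $\psi(0)=0$ and the hull of $\psi(\D)$ is $\D$.

Let $f$ be a polynomial, $u=|f|^p$ and $\nu=\Delta u/2\pi$. The formulas of Green and of Stanton (see \cite{Sh}) give, if $\phi(0)=0$:
\begin{equation}\label{stanton}
\int u\,d\mu=u(0)+\int N\,d\nu,\qquad\|f\circ\phi\|_p^p=u(0)+\int N_\phi\,d\nu.
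\end{equation}

On a simply connected domain $\Omega$, let $d_\Omega$ be the hyperbolic distance, of curvature $-1$, and $G_\Omega$ the Green function. Then
\begin{equation}\label{green}
\e^{-d_\Omega}\leq\min(G_\Omega,1)\leq3\,\e^{-d_\Omega}.
\end{equation}
Harnack's inequality reads $g(z)\geq\e^{-d_\Omega(a,z)}g(a)$, for $g$ positive and harmonic. Let $E$ and $F$ be disjoint continua in $\Omega$, with hyperbolic diameters between $1/C$ and $C$. Their extremal distance satisfies
\begin{equation}\label{strip}
\pi\lambda_\Omega(E,F)=d_\Omega(E,F)+O_C(1),
\end{equation}
as one sees by mapping $\Omega$ onto a strip whose axis meets $E$ and $F$. We refer to \cite{GM} for extremal length and for Beurling's projection theorem.

\section{Two-valent symbols}\label{results}

C.~Sundberg \cite{Su} and C.~Bishop \cite{Bi} constructed symbols with non-trivial radial pull-back measures. Bishop characterized the radial measures which occur, and so embedded the Bergman space isometrically into the Hardy space by a composition operator. These results give no bound on the valence. If equivalence of norms is enough, two sheets suffice, and no symmetry is needed.

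\begin{theoreme}\label{main}
For every full Jensen measure $\mu$, there is a surjective $2$-valent symbol $\phi$ such that, for $0<p<\infty$ and every polynomial $f$:
\[
C^{-1}\int|f|^p\,d\mu\leq\|f\circ\phi\|_p^p\leq C\int|f|^p\,d\mu,
\]
where $C$ depends only on $\mu$ and $p$.
\end{theoreme}

\begin{corollaire}\label{every}
For every symbol $\psi$, there is a $2$-valent symbol $\phi$, whose range is the hull of $\psi(\D)$, such that $\|f\circ\phi\|_p\approx\|f\circ\psi\|_p$ on $H^p$, for each $0<p<\infty$.
\end{corollaire}

\noindent{\bf Proof.} Let $\tau$ be a Riemann map onto the hull, with $\tau(0)=\psi(0)$. Apply the theorem to the pull-back measure of $\tau^{-1}\circ\psi$, and let $\phi_0$ be the resulting symbol. The equivalence extends to $H^p$ by density. Since $f\circ\tau\in H^p$ for $f\in H^p$, we can take $\phi=\tau\circ\phi_0$. \qed

\begin{corollaire}\label{onto}
Each of the following can be achieved with a surjective $2$-valent symbol $\phi$.

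$1)$ Given an Orlicz function $\Psi$ and positive numbers $\eps_n\to0$, the operator $C_\phi$ is compact on $H^\Psi$, belongs to every $S_p(H^2)$, and $a_n(C_\phi)\lesssim\e^{-n\eps_n}$.

$2)$ Given a symbol $\psi$ with $\|\psi\|_\infty=1$, there are integers $k_n=o(n)$ such that
\[
a_{n+k_n}(C_\phi)\lesssim a_n(C_\psi)\lesssim a_n(C_\phi).
\]

$3)$ Given a log-convex sequence $\alpha_n\downarrow0$ with $\alpha_n^{1/n}\to1$, one has $a_n(C_\phi)\approx\alpha_n$.
\end{corollaire}

\noindent{\bf Proof.} By the min-max principle, the numbers $a_n(C_\phi)$ in Theorem~\ref{main} are comparable to those of the embedding $H^2\to L^2(\mu)$. For radial $\mu$, this means that $a_{n+1}(C_\phi)^2\approx\int|z|^{2n}d\mu$.

Observe that if $k_n\to\infty$ and $b_n^{1/k_n}\to1$, there is a full radial measure $\sigma$ with $\int|z|^{2k_n}d\sigma\lesssim b_n^2$. Indeed, take $r_j\uparrow1$, put the mass $2^{-j}\min(1,\inf_nb_n^2r_j^{-2k_n})$ on $r_j\T$, and normalize.
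\smallskip

1) Let $\omega(h)=1/\Psi\big(\Psi^{-1}(1/h)/h\big)$. Choose increasing integers $n_j$ with $\exp(-2n_j2^{-j})\leq\omega(2^{-j-1})/j$. We may assume that $\eps_n\geq n^{-1/2}$ and $\eps_{n_j}\geq3\cdot2^{-j}$. Take $\mu=\sigma$, with $k_n=n$ and $b_n=\e^{-n\eps_n}$. This gives the assertions on $H^2$. For $2^{-j-1}<h\leq2^{-j}$ and $j$ large,
\[
\rho_\phi(h)\leq m(|\phi^*|\geq1-h)\leq(1-h)^{-2n_j}\|\phi^{n_j}\|_2^2\leq C\exp(-2n_j2^{-j})\leq\omega(h).
\]
Hence $\Psi^{-1}(1/h)/\Psi^{-1}(1/\rho_\phi(h))\to0$, which is the criterion for compactness on $H^\Psi$ (\cite{Mem}, Theorem~4.18).
\smallskip

2) We may assume that $\psi(0)=0$. By \cite{LQR1}, Theorem~3.4, the numbers $b_n=a_n(C_\psi)$ satisfy $b_n^{1/n}\to1$. Choose $k_n\to\infty$ with $k_n=o(n)$ and $b_n^{1/k_n}\to1$, and take $\mu=(m_\psi+\sigma)/2$. The second inequality is clear. For the first, intersect $z^{k_n}H^2$ with a subspace of codimension $<n$ on which $C_\psi$ has norm at most $2b_n$.
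\smallskip

3) We use the classical selection of tangent lines (compare \cite{AD}). Put $c_n=\alpha_{n+1}^2$, $q_k=c_{k+1}/c_k$ and $\ell_k(n)=c_kq_k^{n-k}\leq c_n$. The sets $I_k=\{n\geq0\,;\ \ell_k(n)\geq c_n/2\}$ are finite intervals, $k\in I_k$, and each $n$ lies in finitely many of them. Take a minimal subcover $(I_{k_j})$, ordered from left to right, so that $I_{k_j}\cap I_{k_{j+2}}=\emptyset$. For $k'$ between $k$ and $n$, log-convexity gives
\[
\frac{\ell_k(n)}{c_n}\leq\frac{\ell_{k'}(n)}{c_n}\,\frac{\ell_k(k')}{c_{k'}}.
\]
Hence $\ell_{k_j}(n)\leq2^{-\lfloor|j-i|/2\rfloor}c_n$ for $n\in I_{k_i}$, and $\sum_j\ell_{k_j}(n)\approx c_n$. It remains to put the mass $\ell_{k_j}(0)$ on the circle of radius $\sqrt{q_{k_j}}$, and to normalize. \qed

\noindent{\bf Remark.} The valence cannot be lowered, since a surjective univalent symbol is an automorphism. The hypotheses $\|\psi\|_\infty=1$ and $\alpha_n^{1/n}\to1$ are necessary, by the theorem of \cite{LQR1} just used. In 2), the shift $k_n$ can be dropped if the hull of $\psi(\D)$ is $\D$, if $a_{2n}(C_\psi)\gtrsim a_n(C_\psi)$, or if $(a_n(C_\psi))$ is equivalent to a log-convex sequence. We do not know whether it can always be dropped.

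\section{A regular majorant of the counting function}\label{weight}

From now on, $\mu$ is a full Jensen measure. We keep the notation of \eqref{stanton} and put $Q=\int u\,d\mu$. By \eqref{full} and Jensen's formula, for every compact $F\subset\D$:
\begin{equation}\label{compact}
\sup_Fu+\int_F\log\frac1{|z|}\,d\nu\lesssim Q.
\end{equation}

We may assume that \emph{$N$ is smooth and positive on $\D\setminus\{0\}$}. Indeed, convolve the part of $\mu$ in $\{1-2^{-j}\leq|z|<1-2^{-j-1}\}$ with a radial mollifier of radius $\epsilon_j$. This increases $N$. It increases $Q$ by at most $C_p(2^j\epsilon_j)^{\min(p,1)}C_{F_j}Q$, where $F_j=(1-2^{-j-3})\overline\D$. If $\epsilon_j\to0$ fast enough, these factors are summable for every $p$. Then average the new measure with a smooth full radial probability measure. If the latter decays fast enough, $Q$ is again changed only by a bounded factor, by \eqref{full}.
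\smallskip

Let $Y=\{1/2<|z|<1\}$, and let $q$ be a large absolute constant. The function
\[
W_0=\log\log(1/|z|)+q\log(1/|z|)
\]
is a superharmonic majorant of $\log N$ on $Y$. Let $\Lambda$ be its value on the inner circle. Let $W$ be the least superharmonic majorant of $\log N$ on $Y$ with boundary value $\Lambda$ on that circle. By the regularity theorem for a smooth obstacle \cite{Fr}, $W$ is locally $C^{1,1}$, and it is harmonic where $W>\log N$. We put
\[
s=\Lambda-W.
\]
Since $W\leq W_0$, the function $s$ is positive and tends to $\infty$ at $\T$. It is harmonic near the inner circle, where its normal derivative is at least $2q$. Almost everywhere on $\{W=\log N\}$, the first two derivatives of $W$ are those of $\log N$. As $N$ is subharmonic, we get
\begin{equation}\label{pinch}
0\leq\Delta s\leq|\nabla s|^2.
\end{equation}
In other words, both $s$ and $\e^{-s}$ are subharmonic.

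\begin{lemme}
The function $s$ has no critical point.
\end{lemme}

\noindent{\bf Proof.} By \eqref{pinch}, $|\bar\partial(\partial s)|\leq|\partial s|^2$. By the similarity principle \cite{Ve}, $\partial s$ is locally the product of an analytic function and a continuous function without zeros. So its zeros are isolated and have positive index. Let $t$ be a regular value. By the maximum principle for $s$ and $\e^{-s}$, the set $\{s<t\}$ is connected and is bounded by the inner circle and one Jordan curve. The winding number of $\partial s$ is $-1$ on both curves, so there is no zero between them. \qed

We give $Y$ the conformal metric $|\nabla s|\,|dz|$. \emph{From now on, lengths, distances, gradients and the area $\mathcal A$ refer to this metric.} The gradient lines of $s$ are called \emph{rays}. We picture them as running downwards, towards $\T$, at unit speed, and we picture the \emph{levels} $\{s=t\}$ as horizontal.

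The length of a horizontal arc is the flux of $s$ through it. By \eqref{pinch} and Green's formula, the horizontal distance $\ell(t)$ between two rays satisfies
\begin{equation}\label{expand}
0\leq\ell'(t)\leq\ell(t),
\end{equation}
with $\ell'=0$ where $s$ is harmonic between them. In particular, each level has length at least $2\pi q$.

On the universal cover of $Y$, the \emph{box} $B(z,r)$ consists of the points with $|s-s(z)|<r$ whose ray passes at horizontal distance $<r$ from $z$. By \eqref{expand}, it is $\e^r$-bilipschitz, hence uniformly quasiconformal, to a square. So the inequalities of Harnack and Poincar\'e, Koebe's distortion estimates, and the H\"older estimate given by Beurling's theorem hold in boxes, with constants depending only on $r$.

\begin{proposition}\label{T}
For every small $\eta>0$, there is a positive subharmonic function $T\geq N$ on $Y$, tending to $0$ at $\T$, such that:

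$(a)$ $|\nabla\log(T\e^s)|\leq\eta$, and this gradient vanishes at $z$ unless $s$ is harmonic within distance $2$ of $z$;

$(b)$ $\int_YT\,d\nu\leq CQ$, with $C$ independent of $f$.
\end{proposition}

We shall need a local inequality, whose proof is postponed.

\begin{lemme}\label{local}
Given $0<r<1$ and $c,\tau,p>0$, there is $C$ such that
\[
\nu(r\D)\leq C\,\nu(F)+\tau\,\nu(\D)
\]
whenever $f$ is analytic on $\D$, $\nu=\Delta|f|^p/2\pi$, and $F\subset r\D$ has Euclidean area at least $c$.
\end{lemme}

\noindent{\bf Proof of Proposition~\ref{T}.} For $i\geq0$, let $d_i$ be the distance to
\[
E_i=\{N\geq2^{-i}\e^W\}\cup\{s\leq1\}.
\]
Outside $E_i$, the function $s$ is harmonic, so the metric is flat. Let $\tilde d_i$ be obtained from $(d_i-3)^+$ by radial mollification on flat disks of radius $1$. It vanishes on $\{d_i\leq2\}$, and
\[
|\tilde d_i-d_i|\leq4,\qquad|\nabla\tilde d_i|\leq1,\qquad|\Delta\tilde d_i|\leq C.
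\]
Put $T_i=\e^{W-\eta\tilde d_i}$ and $T=\sum_{i\geq0}2^{-i}T_i$. On $\{d_i>1\}$,
\begin{equation}\label{strict}
\Delta T_i\geq\big((1-\eta)^2-C\eta\big)T_i\,d\mathcal A\geq\tfrac12T_i\,d\mathcal A,
\end{equation}
and $T_i=\e^W$ on $\{d_i<2\}$. So $T$ is subharmonic. Property $(a)$ is clear, and $T\leq2\e^W$. If $i$ is the first index with $z\in E_i$, then $T(z)\geq2^{1-i}\e^{W(z)}\geq N(z)$.

To prove $(b)$, let $I=\int_YT\,d\nu$, which is finite. We split each $\int T_i\,d\nu$ according to whether $d_i$ exceeds a large number $\rho$.
\smallskip

1) Write $d=d_i$, and let $G$ be the Green function of $\{d>1\}$. From a point where $1<d\leq k$, run Brownian motion until it leaves the immersed flat disk of radius $d$ centered there. This takes a mean time $O(k^2)$, and the exit point lies in $\{d\leq1\}$ with probability at least $c/k$. So the mean time spent in $\{d\leq k\}$ before reaching $\{d\leq1\}$ is $O(k^3)$. Hence, uniformly in $y$,
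\begin{equation}\label{time}
\int G(x,y)\,\e^{-\eta d(x)/2}\,d\mathcal A(x)\leq C_\eta.
\end{equation}
The function $u\e^W$ is subharmonic on $\{d>0\}$ and tends to $0$ at $\T$. On $\{d>3\}$, we bound it by its integral against harmonic measure on $\{d=3\}$. There we use the mean value inequality on disks of radius $1/2$. The harmonic measure of the disk of radius $1/2$ centered at $y$ is at most $G(\cdot,y)$, because $G(\cdot,y)\geq\log3$ on that disk. Thus
\[
(u\e^W)(x)\leq C\int_{2<d<4}G(x,\cdot)\,u\e^W\,d\mathcal A\qquad(d(x)>3).
\]
The $\nu$-mass of a flat disk of radius $1/4$ is at most $C\int u\,d\mathcal A$, taken over the doubled disk. With \eqref{time} and \eqref{strict}, we get
\[
\int_{d>\rho}T_i\,d\nu\leq C\int_{d>\rho-1}u\,\e^{W-\eta d}\,d\mathcal A\leq C_\eta\,\e^{-\eta\rho/2}\int_{s>2}u\,\Delta T_i.
\]
Extended by $0$ outside $\D$, the function $T$ remains subharmonic. Green's formula, with a cut-off near the inner circle, and \eqref{compact} give $\int_{s>2}u\,\Delta T\leq2\pi I+CQ$. We can therefore fix $\rho$ so that
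\[
\sum_i2^{-i}\int_{d_i>\rho}T_i\,d\nu\leq I/4+CQ.
\]

2) For the remaining part, we use an absorption argument in the manner of Luecking \cite{Lu}. Suppose that $s(z)>\rho+1$. Considering the first $i$ with $d_i(z)\leq\rho$, we see that
\[
\sum_{d_i(z)\leq\rho}2^{-i}T_i(z)\leq2\e^\rho\sup\{N(y)\,;\ {\rm dist}(y,z)\leq\rho\}.
\]
So this part is at most $CQ+C\sum_B\nu(B)\sup_BN$. Here the boxes $B$ have a fixed size, depending on $\rho$, and the doubled boxes $2B$ have bounded overlap. On $2B$, the function $T$ is comparable to its central value $T_B$.

Let $\tau>0$. The boxes with $\sup_BN\leq\tau T_B$ contribute at most $C\tau I$. For any other box, map $2B$ conformally onto $\D$, sending the center to $0$. Since $N\leq CT_B$, the mean value inequality gives $N\geq\tau T_B/2$ on a set of area at least $c\tau$, inside a fixed disk $r\D$ which contains the image of $B$. By Lemma~\ref{local},
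\[
\nu(B)\sup_BN\leq C_\tau\int_{2B}N\,d\nu+C\tau\int_{2B}T\,d\nu.
\]
For $\tau$ small, summation gives $I\leq I/2+CQ$. \qed

\noindent{\bf Proof of Lemma~\ref{local}.} Otherwise there are $f_n$ and $F_n$ with $\nu_n(r\D)=1$, $\nu_n(\D)\leq1/\tau$ and $\nu_n(F_n)\to0$. The density of $\nu_n$ is a constant multiple of $\big|\nabla|f_n|^{p/2}\big|^2$, with the Euclidean gradient. By Poincar\'e's inequality, $|f_n|^{p/2}-c_n$ is bounded in $L^2(\D)$ for some $c_n\geq0$. We pass to subsequences.

If $(c_n)$ is bounded, $f_n$ converges locally uniformly. The limit is not constant, since $\nu_n$ converges weakly and $\nu_n(r\D)=1$. If $c_n\to\infty$, then $c_n^{-2/p}f_n$ tends to a unimodular constant. So $f_n^{p/2}$ is analytic on a fixed disk larger than $r\D$, and its derivative converges there to a non-zero analytic function.

In both cases, the densities converge on $r\D$, almost everywhere, to an almost everywhere positive function. By Egorov's theorem, this contradicts $\nu_n(F_n)\to0$. \qed

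\section{Funnels}\label{funnels}

We work on the universal cover of $Y$, at levels large enough for all the sets below to be defined. The constants do not depend on $\mu$ or $\eta$.

For a point $z$ and $y\in\mathbb R$, consider the ray at signed horizontal distance $y$ from $z$. Let $b(z,y)$ be the rate at which this signed distance changes with $s$. By \eqref{expand}, $b(z,\cdot)$ is non-decreasing and $1$-Lipschitz, and it vanishes at $0$. Put
\[
\Gamma(z)=\int_{\mathbb R}\frac{y^2-b(z,y)^2}{(1+y^2)^2}\,dy\ \in[0,\pi/2].
\]
Integrating over $2\alpha\leq\pm y\leq4\alpha$, we obtain, for $\alpha\geq1$ and either sign:
\begin{equation}\label{gain}
|b(z,\pm4\alpha)|\leq\alpha\quad\Longrightarrow\quad\Gamma(z)\geq1/(11\alpha).
\end{equation}

Let $L=4000$, and let $a$ be a point on an integer level $l$. We call the ray of $a$ the \emph{axis}, and write $x$ for the signed horizontal distance to it. The rays are the solutions of $x'=v(x)$, where $v(x)=v(s,x)$ is the function $b$ taken on the axis. Define $h_\pm$ by
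\[
h_\pm(l)=2L,\qquad h_+'=\tfrac12v(h_+/2),\qquad h_-'=\tfrac12|v(-h_-/2)|.
\]
For integers $n>l$, put
\[
P_n=\{l\leq s\leq n,\ -h_-(s)\leq x\leq h_+(s)\}.
\]
A ray which leaves $P_n$ does not come back. So the horizontal sections of $P_n$, viewed as intervals of rays, decrease.

Let $E$ be any set with top level $l$ whose sections $E(t)$ are decreasing intervals of rays. Put $E(t)=E(l)$ for $t<l$. For an integer $k\geq1$, consider the points with $s>l-k$ whose ray, on the level $\lfloor s\rfloor-k$, is at horizontal distance $<k$ from $E(\lfloor s\rfloor-k)$. Let $E^k$ be the interior of this set. It is a simply connected neighbourhood of $E$, with decreasing sections. Each of its points is joined to $E$ in $E^k$ by a path of length at most $C_k$. By \eqref{expand},
\begin{equation}\label{margin}
z\in E^k\quad\Longrightarrow\quad B(z,1)\subset E^{k+1}.
\end{equation}

\begin{lemme}\label{dist}
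Let $z$ lie on the bottom of $P_n$, and let $D_k$ be the hyperbolic distance from $a$ to $z$ in $P_n^k$. Then:

$(a)$ $D_{L+2}\leq n-l-\frac1{2\pi}\int_l^n\Gamma\,ds+C$, the integral being taken along the ray of $z$;

$(b)$ $D_{L+3}-D_k\leq C_k(D_{L+2}-D_{L+3}+1)$ for $k>L+3$.
\end{lemme}

\noindent{\bf Proof.} We use two plates: the horizontal segments of half-lengths $3L$ and $L$, centered at $a$ and $z$ respectively. They lie in $P_n^{L+1}$, and within distance $C_k$ of $\partial P_n^k$. So for $k\geq L+2$ their extremal distance $\lambda_k$ in $P_n^k$ satisfies $\pi\lambda_k=D_k+O_k(1)$, by \eqref{strip}.
\smallskip

$(a)$ Let $x=c(s)$ be the ray of $z$. By symmetry we assume $c\geq0$. Put $y=x-c(s)$, and let $b$ and $\Gamma$ be taken on this ray. Consider a channel $\{l\leq s\leq n,\ |y|\leq r(s)\}$, with $r\geq L$, $|r'|\leq r$ and $r(l)=r(n)=L$. The function
\[
\chi=\arctan y+\frac yr\arctan\frac1r
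\]
equals $\pm\pi/2$ on its sides. In these coordinates, $d\mathcal A=ds\,dy$ and $|\nabla\chi|^2=\chi_y^2+(\chi_s+b\chi_y)^2$. The gradient of the first term of $\chi$ has norm $\sqrt{1+b^2}/(1+y^2)$. That of the second has norm at most $3\sqrt{1+y^2}/r^2$. Hence, if the channel lies in $P_n^{L+2}$,
\begin{equation}\label{energy}
\pi^2\lambda_{L+2}\leq\int|\nabla\chi|^2\,d\mathcal A\leq\int_l^n\Big(\pi-\Gamma+\frac{36}r\Big)\,ds.
\end{equation}

We now choose $r$. The inequality $c\leq h_+/2$ holds on an initial interval $J_1$ of $[l,n]$, possibly empty. Let $J_2$ be the rest. Put $r_1=c+h_-/2$ and $r_2=h_+/2$, and define $r_3$ by
\[
r_3(n)=L,\qquad r_3'=-\tfrac12\min\big(v(c),r_3\big)\ \text{ on }J_2,\qquad r_3'=-\tfrac12r_3\ \text{ on }J_1.
\]
Each $r_i$ is monotone, $r_i\geq L$ and $|r_i'|\leq r_i$. We take $r=\min(r_1,r_2,r_3)$.

On $J_2$ we have $(h_+-c)'\leq-v(c)/2\leq r_3'$. Hence, on $J_2$,
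\begin{equation}\label{r3}
r_3\leq L+h_+-c\leq2r_2\leq2c.
\end{equation}
It follows that the whole channel lies in $\{-h_-\leq x\leq h_++L\}$, so \eqref{energy} applies.

We claim that $|b(\pm r_i/2)|\leq4|r_i'|$ for one of the signs, everywhere if $i=1$ or $3$, and on $J_1$ if $i=2$. For $i=1$, we have $|b(-r_1)|=v(c)+|v(-h_-/2)|\leq4r_1'$. For $i=2$, one of the points $c\pm r_2/2$ lies in $[0,r_2]$, where $0\leq v\leq4r_2'$. For $i=3$, we have $|b(-r_3/2)|\leq r_3/2$, and on $J_2$ also $|b(-r_3/2)|\leq v(c)$, by \eqref{r3}.

If $|b(\pm r_i/2)|\leq r_i/L$, we apply \eqref{gain} with $\alpha=r_i/L$. Otherwise the claim gives $|r_i'|\geq r_i/4L$. In both cases,
\[
\frac1{r_i}\leq\frac\Gamma{360}+4L\,\frac{|r_i'|}{r_i^2}.
\]
By \eqref{r3}, $1/r\leq1/r_1+{\bf 1}_{J_1}/r_2+2/r_3$. Since the $r_i$ are monotone, we get $\int36/r\leq\frac12\int\Gamma+C$. Now $(a)$ follows from \eqref{energy}.
\smallskip

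$(b)$ Write $\Omega_1\subset\Omega_2\subset\Omega_3$ for $P_n^{L+2}$, $P_n^{L+3}$, $P_n^k$, and $\lambda(j)$ for the extremal distance in $\Omega_j$. Let $F_j$ be the equilibrium flow in $\Omega_j$, extended by $0$. It is the gradient of the harmonic function which is constant on each plate, has zero normal derivative on $\partial\Omega_j$, and has flux $1$. For $i\leq j$ we have $\int F_i\cdot F_j=\lambda(j)$, so $\int|F_i-F_j|^2=\lambda(i)-\lambda(j)$. In particular,
\[
\int_{\Omega_2\setminus\Omega_1}|F_2|^2\leq\lambda(1)-\lambda(2).
\]
Off the plates, $F_2-F_3$ is divergence free, and it has no flux from either plate. So it equals $\nabla^\perp w$, where $w=0$ outside $\Omega_3$.

By \eqref{margin}, there is a $C$-Lipschitz cut-off $\zeta$, equal to $1$ on $\Omega_1$ and compactly supported in $\Omega_2$. Since the potential of $F_2$ is constant on the plates, $\int F_2\cdot\nabla^\perp(\zeta w)=0$. Therefore
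\begin{align*}
\|\nabla w\|_2^2=\lambda(2)-\lambda(3)&=\int_{\Omega_2\setminus\Omega_1}F_2\cdot\nabla^\perp\big((1-\zeta)w\big)\\
&\leq C\sqrt{\lambda(1)-\lambda(2)}\,\big(\|\nabla w\|_2+\|w\|_{L^2(\Omega_2\setminus\Omega_1)}\big).
\end{align*}
Each point of $\Omega_2\setminus\Omega_1$ is joined to a unit box outside $\Omega_3$ by a path of length at most $C_k$ avoiding $\Omega_1$. Indeed, go upwards if the point is above $\Omega_1$; otherwise go downwards, then sideways. Poincar\'e's inequality along these paths gives $\|w\|_{L^2(\Omega_2\setminus\Omega_1)}\leq C_k\|\nabla w\|_2$. Hence $\lambda(2)-\lambda(3)\leq C_k(\lambda(1)-\lambda(2))$. \qed

Let $K\geq2$ be an absolute constant, to be fixed in Lemma~\ref{lower}. The \emph{funnel} $P$ starting at $a$ is $P_n$, where $n$ is the first integer for which some point $z$ of the bottom satisfies
\begin{equation}\label{exit}
D_{L+3}\leq n-l-K.
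\end{equation}
We choose one such $z$ and call it the \emph{exit point}. If there is no such $n$, we put $P=\bigcup_nP_n$.

\begin{proposition}\label{funnel}
If $\eta$ is small enough, every funnel has the following properties.

$(a)$ For $z\in P$, one has $d_{P^{L+3}}(a,z)\leq s(z)-l+C$ and $\frac12\leq\e^{s(z)-l}\,T(z)/T(a)\leq2$.

$(b)$ If $t_1<t_2$ are levels of $P$, then $h_+(t_2)-h_+(t_1)\geq\frac12(t_2-t_1)-C$.

$(c)$ For each $k$, there is a superharmonic function $\Phi$ on $P^k$ with $T\leq\Phi\leq C_kT$.
\end{proposition}

\noindent{\bf Proof.} Lemma~\ref{dist}$(a)$ gives the first inequality. Since \eqref{exit} fails before the last level, it also gives $\int\Gamma\,ds\leq C$ along every ray in $P$. Where $\nabla\log(T\e^s)\neq0$, the function $b$ vanishes on $[-1,1]$, so $\Gamma\geq1/4$. Thus $\log(T\e^s)$ varies by at most $C\eta$ on $P$. This proves $(a)$.

At a level where $h_+'<1/2$, we have $\Gamma\geq1/11$ on the axis, by \eqref{gain}. These levels have bounded total length, which proves $(b)$.

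For $(c)$, we may assume $k>L+3$. Let $n>l$ precede the last level. By both parts of Lemma~\ref{dist}, $D_{k+3}\geq n-l-C_k$ for every point of the bottom of $P_n$. Let $G_n$ be the Green function of $P_n^{k+1}$ with pole $a$, extended by $0$. We have $P_{n+1}^{k+1}\subset P_n^{k+2}$, and the points of $P_{n+1}^{k+1}\setminus P_n^{k+1}$ are at hyperbolic distance at most $C_k$, in $P_n^{k+3}$, from the bottom of $P_n$. So $G_{n+1}\leq C_k\e^{l-n}$ at these points. By the maximum principle, $G_{n+1}-G_n\leq C_k\e^{l-n}$ everywhere. Summing over $n$, we get
\[
\min\big(G_{P^{k+1}}(a,\cdot),1\big)\leq C_k\e^{l-s}.
\]
On $P^k$ the reverse estimate follows from $(a)$, \eqref{green} and \eqref{margin}. Also $T\approx T(a)\e^{l-s}$ there. So a multiple of this function will do. \qed

\section{Construction of the surface}\label{surface}

The constants $K$, $R_0$, $R$, $R_1$, $k$, $\eps$, $\delta$, $M_0$, $\eta$ below are absolute. Each depends only on those which precede it in this list. In particular, $\eta$ is chosen last, so $T\e^s$ is as nearly constant as we wish at all the bounded distances which occur. We also fix a large integer $n_*$.
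\medskip

\noindent{\bf Corridors.} Put $k_0=L+5$. Let $o$ be a point on an integer level $n_0\geq n_*$. Start a funnel on the ray of $o$, at level $n_0+k_0$. Whenever a funnel ends, start a new one, whose top is a segment of the old bottom containing the exit point. The union $V$ of these funnels has decreasing sections. The \emph{corridor} born at $o$ is
\[
U=V^{k_0}\cap\{s>n_0+0.1\}.
\]
Its \emph{cut} starts on the ray of $o$ at level $n_0+0.2$. It follows this ray, the axes of the funnels, and the horizontal segments joining these axes. It stays at distance at least $0.1$ from $\partial U$.

For an integer $n\geq n_0$, the \emph{section} $U(n)$ is the arc of level $n$ formed by the rays which $U$ occupies between the levels $n$ and $n+1$. The arc $U(n_0)$ lies within $R_0-2$ of $o$, where $R_0=2L+k_0\e^{k_0}+2$. We take $q\geq R_0$, and regard corridors as subsets of $Y$.

The section $U(n)$ is determined by one funnel: the last one starting above the level $n-k_0$, or the first one if there is none. If $l$ is its top level, we call $n-k_0-l$ the \emph{age} of $U(n)$.

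Consider a family of disjoint corridors. On the level $n$, the arcs between consecutive sections are the \emph{gaps}. A gap and its two adjacent sections form a \emph{row}. A gap is \emph{short} if its length is less than $2R_0$.

\begin{lemme}\label{gap}
There is an absolute constant $n_1$ such that a gap between two sections of age at least $n_1$ is not short.
\end{lemme}

\noindent{\bf Proof.} Let $n$ be the level, $U$ the left corridor, and $n'=n-n_1+1$. Both corridors exist at level $n'$, and their sections decrease. So the gap contains all the rays between the right ends of $U(n)$ and of $U(n')$. In the coordinates of the funnel, the latter ray has $x=h_++k_0$ at level $n'-k_0$, and then $x'=v(x)\geq2h_+'$. By \eqref{expand}, the gap has length at least $h_+(n-k_0)-h_+(n'-k_0)$. Now apply Proposition~\ref{funnel}$(b)$. \qed

Sections of bounded age have bounded length. We fix $R\geq6R_0$ so that every section longer than $R/3$ has age at least $n_1+1$. Several distances below are bounded in terms of $R$ alone, and $R_1$ denotes a common bound for them.
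\medskip

\noindent{\bf The surface and its gates.} Glue two copies of $\D$ crosswise along all the cuts. This gives a double cover $\pi\colon\widehat X\to\D$, branched at the tips of the cuts. Keep the whole first sheet, and everything lying over the corridors. Between the levels $n+0.2$ and $n+1$, the resulting surface has one component for each row of level $n$. This component projects injectively onto the rays of the row, and we identify it with the row.

Let $\delta>0$ be small. To put a \emph{gate} in a row of level $n$, we do two things. Distances between rays are measured here on the level $n$.
\begin{itemize}
\item Between the levels $n+0.3$ and $n+0.7$, widen both corridors into the gap, leaving out only the rays at distance at most $\delta/4$ from its midpoint. The parts added on the second sheet belong to the neighbouring rows.
\item Choose one of the levels $n+0.4$, $n+0.5$, $n+0.6$ not used by a neighbouring row. Remove this level from the row, including any widened part, except for an \emph{opening} formed by the rays at distance less than $\delta/2$ from the midpoint. This creates two \emph{slits}.
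\end{itemize}

Let $X$ be the surface obtained from a locally finite family of corridors and gates. We assume that two corridors are born at level $n_*$, and that all gaps have length at least $2$.

Every point of a slit lies over a widened corridor, and the other point of $\widehat X$ over it has not been removed. So $\pi\colon X\to\D$ is \emph{surjective and $2$-valent}. The surface $X$ is \emph{simply connected}. Indeed, the first sheet is simply connected. Each widened corridor, minus its cut, is simply connected, and is attached to the first sheet along a single arc, namely the doubled cut. Finally, the slits are disjoint arcs issuing from the boundary.

Distances between points of $X$ are measured along paths in $X$. Below the level $n_*+0.2$, the levels in $\frac1{10}\mathbb Z$ divide $X$ into rectangles, bounded by levels and rays, of width at least $2$. They are glued along segments of length at least $\delta$. Call a \emph{cap} the rectangle of the second sheet just above a branch point. Every other rectangle has exactly one predecessor above it which is not a cap, so these rectangles form a tree. We regard a cap as descending from the other rectangle above its branch point. Following the tree gives:
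\smallskip

(H) \emph{Two points of $X$ at distance at most $r$ from each other, and at least $\rho$ from $\partial X$, are joined by a path of length at most $C(r)$ which stays at distance at least $c(r,\rho,\delta)$ from $\partial X$. If one point is on an integer level $n$ and the other is at least one level higher, the path can be taken in $\{s\leq n\}$.}
\smallskip

Harnack's inequality applies along such a path.
\medskip

\noindent{\bf Choice of the corridors and gates.} Start with two corridors born at opposite points of the level $n_*$. Let $g$ be $A$ times the Green function of the surface, with pole over $0$. Nothing will be changed above the level $n_*+0.1$. So we can fix $A$ such that, whatever is done later, $g\geq M_0T$ on the level $n_*$. Define $g_t$ in the same way for the part of the surface over $\{T>t\}\cup\{|z|\leq1/2\}$, and extend it by $0$. Then $g_t\uparrow g$ as $t\downarrow0$.

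On each integer level $n>n_*$, choose finitely many \emph{sites}, consecutive ones being at most $1$ apart. We examine all the sites in order of decreasing $T$. A site $\xi$ of level $n$ is \emph{strong} if it lies in a gap of the surface built so far and if, on the first sheet of that surface,
\[
g_t(\xi)\geq M_0T(\xi)\qquad\text{for }t=\e^{-1/20}\,T(\xi).
\]
At a strong site we perform the following two operations, in this order. At the other sites we do nothing.
\begin{itemize}
\item[(i)] If the gap of $\xi$ is not short, take its point nearest to $\xi$ among those at distance at least $R_0$ from both ends. Add the corridor born at that point.
\item[(ii)] If $\xi$ still lies in a gap, this gap is now short. If its row has length at most $R$ and has no gate, put a gate in it.
\end{itemize}

Let us check that this is consistent. Suppose that a corridor created at a site $\xi'$ of level $<n$ comes within $R$ of $\xi$ on the level $n$. By \eqref{expand}, the ray of $\xi$ passes within $2R$ of $\xi'$. So $T(\xi')>T(\xi)$, and this corridor is already present when $\xi$ is examined. Hence the corridors are disjoint, all gaps have length at least $2$, and the short gap in (ii) is never subdivided later.

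The operations at $\xi$ affect only points with $s\geq n+0.1$ whose ray passes within $2R$ of $\xi$. At these points $T<\e^{-1/20}T(\xi)$. So the function $g_t$ used to test a site is the same for the final surface, which we call $X$. On $X$ we therefore have:
\smallskip

(S) \emph{At every strong site, $g\geq M_0T$. A gap containing a strong site is short, and its row either has a gate or is longer than $R$.}

\begin{lemme}\label{lower}
Every point of $\{s\geq n_*\}$ has a preimage in $X$ at which $g\geq cT$.
\end{lemme}

\noindent{\bf Proof.} Let $Z$ be the $\delta/10$-neighbourhood of the slits. Call a point \emph{safe} if it is at distance at least $\delta/10$ from $\partial X$, and within $R_1$ of a strong site or of the level $n_*$. By (H) and (S), we can make $g/T$ as large as we wish at all safe points, by choosing $M_0$ large.

Below its branch point, a corridor has two lifts to $\widehat X$. We fix one. We show by induction that $g(a)\geq T(a)$ at the starting point $a$ of each funnel $P$. For the first funnel, $a$ is safe. Assume this inequality for $P$, and let $\Omega$ be the lift of $P^{L+3}$. We claim that
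\begin{equation}\label{low}
g(z)\geq T(a)\,\e^{-d_\Omega(a,z)},\qquad z\in\Omega\setminus Z.
\end{equation}
If no slit meets $\Omega$, this is Harnack's inequality. If a slit from a row of level $n$ meets $\Omega$, then $U(n)$ has length at most $R$. So $|n-l|\leq C(R)$, by Proposition~\ref{funnel}$(b)$. We can thus choose an integer $n'>l$, below all these slits, with $n'-l\leq C(R)$. The points of $\Omega\setminus Z$ with $s\leq n'$ are safe. For $M_0$ large, this gives \eqref{low} at those points, and $g\geq T(a)G_\Omega(a,\cdot)$ on the level $n'$. Below that level, \eqref{low} follows from the maximum principle and \eqref{green}.

At the exit point $z$, we get $g(z)\geq\frac12\e^KT(z)$, by \eqref{exit}, \eqref{low} and Proposition~\ref{funnel}$(a)$. The next starting point $a'$ is joined to $z$ by a horizontal segment of length at most $2L$, on an integer level, at distance at least $0.1$ from $\partial X$. So $g(a')\geq c\,\e^KT(a')$, with $c$ absolute. We fix $K$ with $c\,\e^K\geq1$, which completes the induction.

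By \eqref{low} and Proposition~\ref{funnel}$(a)$, we have $g\geq cT$ on both lifts of all funnels, outside $Z$. The same holds over the initial segments of the cuts, outside $Z$, and on the part of $\partial Z$ in the closed first sheet, since all these points are safe. On the rest of the first sheet, outside $Z$ and below the level $n_*$, the function $g-cT$ is superharmonic. Since $T\to0$ at $\T$, we get $g\geq cT$ there too.

Finally, consider a point of the closed first sheet which lies in $Z$. The other point of $\widehat X$ with the same projection is in $X$, at distance at least $\delta/10$ from $\partial X$. It is at bounded distance from a point over a funnel, outside $Z$. By (H), $g\geq c(\delta)T$ at that point. \qed

\begin{lemme}\label{upper}
The function $g/T$ is bounded on $X\cap\{s\geq n_*\}$.
\end{lemme}

\noindent{\bf Proof.} Fix a small $t>0$. Since $g_t\leq A\log(1/|\pi|)$, the number $M=\sup_{s\geq n_*}g_t/T$ is finite. We must bound it independently of $t$. Suppose that $M$ is very large, and put
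\[
\mathcal W=\{x\in X\,;\ s(x)\geq n_*,\ g_t(x)>\eps MT(x)\}.
\]
This set is relatively compact in $X$. By the same bound on $g_t$, the function $s$ is as large as we wish on it.

At a point with $s\geq n_*+1$, within a small distance $\rho$ of $\partial X$, Beurling's estimate in a box of $\widehat X$ gives
\begin{equation}\label{holder}
g_t\leq C\rho^\gamma MT,
\end{equation}
where $C$ and $\gamma>0$ are absolute and independent of $\delta$.
\smallskip

1) \emph{Every site $\xi$ which lies in a gap, within distance $R_1$ of a point $x\in\mathcal W$, is strong.}

Put $H=\e^{2R_1+2}$, and choose $j$ with $2\e^{-j}<\eps/2$. Run Brownian motion from $x$, killed on $\partial X$, until it reaches either the level $s(x)+j$ or the distance $r$ from $x$. We can choose $r$, depending only on $H$ and $\eps$, so that the second event has probability less than $\eps/2H$. Indeed, since $s$ is subharmonic, the probability of first reaching the level $s(x)-j'$ is at most $j/j'$. Between these two levels, the projected motion has probability at least $c(j,j')$ of leaving the band before moving a horizontal distance $1$. So, with high probability, it stays in a box of bounded size. Over such a box there are only boundedly many rectangles.

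If $g_t\leq HMT(x)$ held within distance $r$ of $x$, we would get
\[
g_t(x)\leq2\e^{-j}MT(x)+\tfrac\eps2MT(x)<\eps MT(x),
\]
which is false. So there is a point $x'$, within $r$ of $x$, with $g_t(x')>HMT(x)$.

Then $T(x')>HT(x)\geq\e^2T(\xi)$, so $x'$ is at least one level above $\xi$. Also $g_t(x')\geq\e^{-2r}MT(x')$, so by \eqref{holder} the distance from $x'$ to $\partial X$ is bounded below. Let $t'=\e^{-1/20}T(\xi)$. The maximum principle gives $g_{t'}\geq g_t-Mt'$, whence $g_{t'}(x')\geq MT(\xi)$. The path from $x'$ to $\xi$ given by (H) stays in $\{s\leq s(\xi)\}$, so its $1/50$-neighbourhood lies in $\{T>t'\}$. Harnack's inequality gives $g_{t'}(\xi)\geq cMT(\xi)$. This exceeds $M_0T(\xi)$ when $M$ is large.
\smallskip

2) \emph{Each component of $\mathcal W$ stays at bounded distance from a single funnel.}

Let $x\in\mathcal W$ and $n=\lfloor s(x)\rfloor-1$. Consider the row of level $n$ from which $x$ descends. It contains a point $y$ within $C(R)$ of $x$. If this row had a gate, its opening would separate $x$ from the pole. Then \eqref{holder} and the maximum principle would give $g_t(x)\leq C(R)\delta^\gamma MT(x)$. We choose $\delta$ with $C(R)\delta^\gamma<\eps$. So the row has no gate.

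We claim that this row has a section longer than $R/3$ within $C(R)$ of $x$. This is clear if the ray of $y$ meets such a section. Otherwise that ray passes within $R/3$ of the gap. By 1) and (S), the gap is then short and the row is longer than $R$. Since $2R_0\leq R/3$, the claim follows. This section has age at least $n_1+1$. Let $P(x)$ be the funnel which determines it.

We show that $P(x)$ is well defined and locally constant. Let $x_1$ and $x_2$ be equal or close points of $\mathcal W$, with $s(x_1)\leq s(x_2)$. The row of $x_2$ is that of $x_1$, or it descends from it on the next level. In both cases, the two selected funnels determine sections of the row of $x_1$, of age at least $n_1$, within $C(R)$ of $x_1$. If these sections were different, the gap between them would contain a strong site, by 1). It would be short, by (S). This contradicts Lemma~\ref{gap}.

The components of $X\cap\{s>n_*+1\}$ are simply connected, so we can lift their projections to the universal cover of $Y$. The argument above shows that the closure of each component $D$ of $\mathcal W$ is sent into $P^k$, for a single funnel $P$. Here $k$ depends only on $R$.
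\smallskip

3) Let $\Phi$ and $C_k$ be given by Proposition~\ref{funnel}$(c)$, and take $\eps=1/(2C_k)$. On $\partial D$ we have $g_t=\eps MT\leq\eps M\Phi$. By the maximum principle, $g_t\leq\eps M\Phi\leq MT/2$ on $D$. The same bound holds outside $\mathcal W$, and this contradicts the definition of $M$. So $M$ is bounded independently of $t$, and we let $t\to0$. \qed

\noindent{\bf Proof of Theorem~\ref{main}.} The surface $X$ is simply connected and carries the bounded non-constant analytic function $\pi$. So there is a conformal map $F$ of $\D$ onto $X$ with $\pi(F(0))=0$. The symbol $\phi=\pi\circ F$ is surjective and $2$-valent, and
\[
N_\phi(z)=A^{-1}\sum_{\pi(x)=z}g(x).
\]
By Lemmas~\ref{lower} and~\ref{upper}, $N_\phi\approx T$ outside a compact subset of $\D$.

Now \eqref{stanton}, \eqref{compact} and Proposition~\ref{T}$(b)$ give $\|f\circ\phi\|_p^p\lesssim Q$. Conversely, $N\leq T\lesssim N_\phi$ outside that compact set. Since $\phi$ is surjective, $m_\phi$ is full, so \eqref{compact} also holds with $\|f\circ\phi\|_p^p$ in place of $Q$. Hence $Q\lesssim\|f\circ\phi\|_p^p$. \qed

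\begin{thebibliography}{99}
\small
\bibitem{AD} E. Abakumov and E. Doubtsov, Moduli of holomorphic functions and logarithmically convex radial weights, arXiv:1301.6216.
\bibitem{Bi} C. J. Bishop, Orthogonal functions in $H^\infty$, Pacific J. Math. 220 (2005), 1--31.
\bibitem{Fr} J. Frehse, On the regularity of the solution of a second order variational inequality, Boll. Un. Mat. Ital. (4) 6 (1972), 312--315.
\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.
\bibitem{Mem} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, \emph{Composition operators on Hardy-Orlicz spaces}, Mem. Amer. Math. Soc. 207 (2010), no.~974.
\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, Some revisited results about composition operators on Hardy spaces, arXiv:1001.3328.
\bibitem{LQR1} D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, On approximation numbers of composition operators, J. Approx. Theory 164 (2012), 431--459.
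\bibitem{LQR2} D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, Composition operators with surjective symbol and small approximation numbers, arXiv:1811.05174.
\bibitem{Lu} D. H. Luecking, Inequalities on Bergman spaces, Illinois J. Math. 25 (1981), 1--11.
\bibitem{MS} B. D. MacCluer and J. H. Shapiro, Angular derivatives and compact composition operators on the Hardy and Bergman spaces, Canad. J. Math. 38 (1986), 878--906.
\bibitem{Sh} J. H. Shapiro, The essential norm of a composition operator, Ann. of Math. 125 (1987), 375--404.
\bibitem{Su} C. Sundberg, Measures induced by analytic functions and a problem of Walter Rudin, J. Amer. Math. Soc. 16 (2003), 69--90.
\bibitem{Ve} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.
\end{thebibliography}

\end{document}
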